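\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=red]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\I}{\mathbb I}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}
\title{\bf Percolation transition of the pseudospectrum in deformed complex Ginibre and i.i.d.\ ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be the sum of an arbitrary bounded deterministic matrix of size $N$ and a normalized complex matrix with i.i.d.\ entries. We prove that the $\varepsilon$-pseudospectrum of $X$ has a percolation transition in the bulk, at $\varepsilon$ of exact order $1/N$. If $N\varepsilon\omega$ is below an absolute constant, all connected components have diameter at most $N^{-1/2+o(1)}$. If it is above another absolute constant, there is a unique giant component and all holes are that small. Here $\omega$ is an explicit function, and $\omega^2/\pi$ is the predicted profile of the mean eigenvector self-overlap. For the complex Ginibre ensemble, every component of the pseudospectrum at level $c/N$ contains at most $(\log N)^9$ eigenvalues, and this order of the level is optimal.
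\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}
We work with the following ensembles.

\begin{definition}\label{def:model}
Fix $\tau,K>0$ and a complex random variable $\chi$ with all moments finite, such that $\E\chi=\E\chi^2=0$ and $\E|\chi|^2=1$. A \emph{deformed complex i.i.d.\ matrix} is an $N\times N$ matrix
\begin{equation}\label{model}
X=X_0+\sqrt{\tau/N}\,W,
\end{equation}
where $X_0$ is deterministic with $\|X_0\|\le K$, and the entries of $W$ are independent copies of $\chi$. When $\chi$ is a standard complex Gaussian, this is the \emph{deformed complex Ginibre ensemble}.
\end{definition}

Nothing is assumed on the rank, the Jordan form or the convergence of $X_0$. If $z_i$ is a simple eigenvalue of $X$, its self-overlap $\mathcal O_{i,i}$ is the squared norm of its spectral projection. To first order in $\varepsilon$, the perturbations of norm less than $\varepsilon$ move $z_i$ over a disc of radius $\varepsilon\sqrt{\mathcal O_{i,i}}$. The set which these discs approximate is the pseudospectrum
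\begin{equation}
\Lambda_\varepsilon=\bigcup_{\|E\|<\varepsilon}{\rm Spec}(X+E)=\{z\in\C:\sigma(z)<\varepsilon\},\qquad \sigma(z):=\sigma_{\min}(X-z),
\end{equation}
see \cite{TE}. Under a continuously varying perturbation of norm less than $\varepsilon$, an eigenvalue can reach exactly the points of its connected component in $\Lambda_\varepsilon$. So the stability question behind the study of overlaps is a question about the size of these components.

The first-order theory is well developed. For the complex Ginibre ensemble, the mean overlaps were found by Chalker and Mehlig \cite{CM}, and the law of $\mathcal O_{i,i}$ by Bourgade and Dubach \cite{BD} and Fyodorov \cite{Fy}. Osman \cite{Os} proved that this law is universal for i.i.d.\ matrices. For deformed matrices, the bulk self-overlaps have size $N^{1+o(1)}$ \cite{CEHS,EJ}, and their macroscopic mean was predicted in \cite{JNNPZ,BGNTW}. Zhang \cite{Zh}, whose paper is our starting point, determined the mean self-overlap at the edge and at outliers for finite rank deformations of the Ginibre ensemble. The decay of off-diagonal overlaps is established in \cite{CEX}.

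Less is known about the geometry of $\Lambda_\varepsilon$. For fixed $\varepsilon$, the pseudospectrum of a Ginibre matrix is close to a disc \cite{CGT}. In the other direction, Banks, Garza-Vargas, Kulkarni and Srivastava \cite{BGKS} showed that Gaussian noise \emph{shatters} the pseudospectrum of any matrix into $N$ small pieces when $\varepsilon$ is a high power of $1/N$. This is the basis of their diagonalization algorithm. The area bounds of \cite{BKMS,EJ} suggest that the change takes place at $\varepsilon\asymp1/N$. However, area does not control connectivity, and at this level the first-order discs are no longer accurate. Percolation of discs of a \emph{fixed} radius around the Ginibre points was studied in \cite{GKP}.

In this paper we prove that there is a percolation transition, and we locate it up to absolute constants for all ensembles of Definition \ref{def:model}. The proof requires the resolvent norm on its natural scale $N$, with no logarithmic loss, at a growing number of places at once, and with failure probability exponentially small in that number. We obtain such bounds for the Ginibre ensemble. We then transfer them to every deformation by comparing probability \emph{densities} of a small triangular matrix, which determines the resolvent locally.

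Several tools come from earlier work. The tree argument is adapted from R\'ath \cite{Ra}. The product formula \eqref{product} is a resolvent version of the overlap recursion in \cite{CM,BD}. Spherical integrals and determinant duality are used for deformed ensembles in \cite{LZ,MO,Os,Zh}. To remove the Gaussian component we use moment matching \cite{TV} and the interpolation of \cite{KY}, iterated in the spirit of \cite{EX}.

\subsection{Main results}
We write $\langle B\rangle$ for the normalized trace, $\|B\|$ and $\|B\|_2$ for the operator and Hilbert--Schmidt norms, $B(x,r)$ for an open disc, and $\dd z$ for Lebesgue measure on $\C$. A \emph{standard} Gaussian vector or Ginibre matrix has independent standard complex Gaussian entries. An event holds \emph{with overwhelming probability} (w.o.p.) if, for every $D$, it fails with probability at most $N^{-D}$ for all large $N$, uniformly in the matrices and points under consideration.

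We begin with an exact formula. Let $Y=A+G$, where $A$ is deterministic and $G$ is a standard Ginibre matrix of size $N$. Fix a unit vector $e$ and an integer $n<N$, and put $u_1=e$. For $j=1,\dots,n$, proceed as follows.
\begin{itemize}
\item Let $q_j$ be the normalized component of $Y^{-1}u_j$ orthogonal to $q_1,\dots,q_{j-1}$, multiplied by an independent uniform phase.
\item If the Gram matrix of $(u_1,\dots,u_j,q_j)$ is within $1/2$ of the identity in operator norm, put $u_{j+1}=q_j$. Otherwise let $u_{j+1}$ be a unit vector orthogonal to $u_1,\dots,u_j$, chosen as a measurable function of them.
\end{itemize}
With $Q=(q_1,\dots,q_n)$ and $U=U(Q)=(u_1,\dots,u_n)$ we then have
\begin{equation}\label{krylov}
YQ=UT,\qquad T\ \text{upper triangular of size } n,\qquad \|U^*U-\I_n\|\le 1/2 .
\end{equation}
Let $Q_\perp,U_\perp$ be orthonormal bases of the orthogonal complements of the ranges of $Q,U$.

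\begin{proposition}\label{prop:formula}
The joint law of $(Q,T)$ is
\begin{equation}\label{formula}
C_{N,n}\,e^{-\|AQ-UT\|_2^2}\,F(Q)\prod_{j=1}^n|T_{jj}|^{2(j-1)}\,\dd Q\,\dd T,
\end{equation}
where $\dd Q$ is the uniform measure on orthonormal $n$-frames, $\dd T$ is Lebesgue measure, and
\[
F(Q)=\det(U^*U)^n\,\E\big|\det(U_\perp^*AQ_\perp+G')\big|^{2n}
\]
with $G'$ a standard Ginibre matrix of size $N-n$.
\end{proposition}

To state the transition, define $v(z)\ge0$, the function $\omega$ and the bulk $\mathcal B_\delta$ by
\begin{equation}\label{omega}
\begin{gathered}
v(z)^2=\inf\Big\{w>0:\ \tau\big\langle\big((X_0-z)^*(X_0-z)+w\big)^{-1}\big\rangle\le1\Big\},\\
\omega(z)=v(z)/\tau,\qquad \mathcal B_\delta=\{z:\omega(z)\ge\delta\}.
\end{gathered}
\end{equation}
If $X_0$ has bounded rank, then $\omega(z)=\sqrt{\tau-|z|^2}/\tau+o(1)$ for $|z|^2<\tau$.

\begin{theorem}\label{thm:main}
There are absolute constants $0<c_-<c_+<\infty$ with the following property. Let $X$ belong to the deformed complex Ginibre ensemble, fix $\delta>0$, and put $\ell_N=N^{-1/2}(\log N)^4$. Then w.o.p.\ every connected set $\gamma\subset\mathcal B_\delta$ of diameter at least $\ell_N$ contains a point $z$ with
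\begin{equation}\label{main}
c_-<N\omega(z)\sigma(z)<c_+ .
\end{equation}
On this event, the following hold for all $\varepsilon>0$ and all closed squares $\mathcal D\subset\mathcal B_\delta$ of side at least $10\ell_N$.
\begin{itemize}
\item[(i)] If $N\varepsilon\omega\le c_-$ on $\mathcal D$, then every component of $\Lambda_\varepsilon\cap\mathcal D$ has diameter less than $\ell_N$.
\item[(ii)] If $N\varepsilon\omega\ge c_+$ on $\mathcal D$, then exactly one component of $\Lambda_\varepsilon\cap\mathcal D$ has diameter greater than $6\ell_N$. It touches all four sides and comes within $3\ell_N$ of every point of $\mathcal D$. Every component of $\mathcal D\setminus\Lambda_\varepsilon$ has diameter less than $\ell_N$.
\end{itemize}
\end{theorem}

The transition is universal. In the next theorem the law of $\chi$ may be discrete.

\begin{theorem}\label{thm:iid}
Theorem \ref{thm:main} holds for every deformed complex i.i.d.\ matrix, with the same constants $c_\pm$ and with $\ell_N=N^{-1/2+\xi}$ for any fixed $\xi\in(0,1/2)$.
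\end{theorem}

Without deformation, the subcritical statement also covers the edge.

\begin{theorem}\label{thm:plane}
Let $X$ be a complex Ginibre matrix, with $X_0=0$ and $\tau=1$. Then w.o.p.\ every component of $\Lambda_{c_-/N}$ has diameter less than $N^{-1/2}(\log N)^4$ and contains at most $(\log N)^9$ eigenvalues. On this event, for every $E$ with $\|E\|<c_-/N$, the eigenvalues of $X+E$ can be paired with those of $X$ at distances less than $N^{-1/2}(\log N)^4$.
\end{theorem}

\begin{remark}
The prediction of \cite{JNNPZ,BGNTW} is that $N^{-2}\E\sum_i\mathcal O_{i,i}\delta(z-z_i)\approx\omega(z)^2/\pi$. We do not use it, but it identifies $(N\varepsilon\omega)^2$ as the total area of the first-order discs per unit area of the plane. The theorems say that this number decides between two regimes.
\begin{itemize}
\item[(I)] When it is small, no continuous perturbation of norm less than $\varepsilon$ moves any bulk eigenvalue farther than $N^{-1/2+o(1)}$, whatever its own condition number.
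\item[(II)] When it is large, an eigenvalue in the giant component can be steered over a macroscopic distance by rank one perturbations of norm less than $\varepsilon$. Indeed, along a path of points $z\in\Lambda_\varepsilon$ one can choose unit vectors $q$ continuously with $\|(X-z)q\|<\varepsilon$, and take $E=-(X-z)qq^*$.
\end{itemize}
In particular, the level in Theorem \ref{thm:plane} is optimal up to a constant factor.
\end{remark}

\begin{remark}
We expect a single universal critical value of $N\varepsilon\omega$ to separate (i) from (ii). This sharpness is not proved here. The edge of a general deformed ensemble is not treated either.
\end{remark}

\subsection{Structure of this paper}
Section \ref{sec:main} derives Theorem \ref{thm:main} from three propositions, which are proved in Section \ref{sec:props}. Section \ref{sec:formula} proves Proposition \ref{prop:formula}. Theorems \ref{thm:iid} and \ref{thm:plane} are proved in Sections \ref{sec:iid} and \ref{sec:plane}.

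\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

{\bf Step 1: Trees of annuli.}
Let $L\ge50$ be a constant to be chosen, and put $L_j=10^jL$. Let $k=2^m$ be the smallest power of two with $k\ge(\log N)^{1.1}$. Then $L_m=O((\log N)^{3.7})$. A set \emph{crosses} $(x,r)$ if it meets every circle with centre $x$ and radius in $[r,2r]$.

A \emph{tree} is a complete binary tree of height $m$ whose vertices at height $j$ are labelled by points of $L_j(\mathbb Z+\ii\mathbb Z)$, subject to two rules. The root is $0$. The two children of a vertex $x$ at height $j$ are within $2.1L_j$ of $x$ and at least $8.5L_{j-1}$ apart. Let $\mathcal S$ be the family of leaf sets of trees. We call a finite set $S\subset\C$ \emph{sparse} if
\begin{equation}\label{sparse}
|x-x'|\ge8.5L\quad(x\ne x'\in S),\qquad \sum_{x'\in S\setminus\{x\}}\frac{L}{|x-x'|}\le1\quad(x\in S).
\end{equation}

\begin{lemma}\label{lem:tree}
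We have $|\mathcal S|\le43^{4k}$, and every $S\in\mathcal S$ is a sparse set of $k$ points in $B(0,3L_m)$. If a connected set crosses $(0,L_m)$, then for some $S\in\mathcal S$ it crosses $(x,L)$ for all $x\in S$.
\end{lemma}

\begin{proof}
Each of the $2k-2$ non-root vertices has at most $43^2$ positions, given its parent. The leaves below a vertex at height $j$ are within $\frac73L_j$ of it. Hence two leaves whose lowest common ancestor has height $j$ are at least $3L_{j-1}$ apart, and at least $8.5L$ apart if $j=1$. Since $\sum_{j\ge0}2^j/(3\cdot10^j)<1$, this gives \eqref{sparse}.

Suppose that a connected set crosses $(x,L_j)$. Choose two of its points at distances $L_j$ and $2L_j$ from $x$, and let $x',x''$ be the nearest points of $L_{j-1}(\mathbb Z+\ii\mathbb Z)$. These are admissible children of $x$. By connectedness the set crosses $(x',L_{j-1})$ and $(x'',L_{j-1})$. Iterating gives the last claim.
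\end{proof}

{\bf Step 2: Good points.}
Let $y(z)=\sum_i y_i/(\lambda_i-z)$ be a vector or matrix valued function with distinct poles $\lambda_i$. For $M\ge1$, we say that $x\in\C$ is \emph{$M$-good} for $y$ if
\begin{itemize}
\item[(a)] $B(x,4L)$ contains at most $M$ poles;
\item[(b)] $\int_{B(x,4L)}\|y(z)\|\dd z\le M$;
\item[(c)] some pole $\lambda_i\in B(x,L)$ has $\|y_i\|\ge1/M$ and is at distance at least $1/M$ from all other poles.
\end{itemize}

\begin{lemma}\label{lem:circle}
There is $b=b(L,M)$ such that, if $x$ is $M$-good for a matrix valued function $R$, then for some $r\in[L,2L]$,
\[
e^{-b}\le\|R(z)\|\le e^b\qquad\text{whenever }|z-x|=r .
\]
If only {\rm(a)} and {\rm(b)} hold, there is such a circle for the upper bound.
\end{lemma}

\begin{proof}
Take $x=0$, and let $d$ be the monic polynomial whose roots are the poles in $B(0,4L)$. In that disc $|d|\le(8L)^M$, and $\Phi=dR$ is holomorphic. By (b) and the mean value inequality, $\|\Phi\|\le C(L,M)$ in $B(0,3L)$. At the pole in (c) we have $\|\Phi\|\ge M^{-M}$. Choose unit vectors $p,q$ such that $f=p^*\Phi q$ has modulus at least $M^{-M}$ there.

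By Montel's theorem, the pairs $(f,d)$ with these bounds lie in a compact family for locally uniform convergence in $B(0,3L)$, and $fd\not\equiv0$ throughout this family. For each pair some circle with radius in $[L,2L]$ is free of zeros of $fd$. By compactness the circle can be chosen so that $|f|,|d|\ge c(L,M)>0$ on it. Now use $|f|/|d|\le\|R\|=\|\Phi\|/|d|$. For the upper bound alone, omit $f$.
\end{proof}

For the Ginibre ensemble, most points of a sparse set are good. From now on $g$ denotes a standard Gaussian vector independent of the matrix.

\begin{proposition}\label{prop:ginibre}
Let $y_0(z)=N^{-1/2}(G-z)^{-1}g$. For every $p>0$ there are $L\ge50$ and $M\ge1$ such that, for all large $N$ and all sparse sets $S\subset B(0,\sqrt N/4)$,
\[
\Pp\big(\text{at least half of the points of $S$ are not $M$-good for }y_0\big)\le p^{|S|}.
\]
If condition {\rm(c)} is dropped, this holds for all sparse $S\subset\C$.
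\end{proposition}

We fix $L,M$ corresponding to $p=43^{-4}/e$, and put $b=b(L,40M^2)$. These are absolute constants.

\medskip
{\bf Step 3: Comparison with the Ginibre ensemble.}
Let $Y=A+G$, and suppose that $s>0$ satisfies
\begin{equation}\label{assume}
\Tr(A^*A+s)^{-1}=1,\qquad s\ge N^{1-a_0},\qquad\|A\|^2\le N^{1+a_0},\qquad a_0=10^{-3}.
\end{equation}
Note that $s\le N$. Put $H=(A^*A+s)^{-1}$, $\wt H=(AA^*+s)^{-1}$, and
\[
\alpha=s\Tr H^2,\quad\wt\alpha=s\Tr H\wt H,\quad\beta=\sqrt s\,\Tr AH^2,\quad h=s\,e^*\wt He,\quad\kappa=\wt\alpha+|\beta|^2/\alpha .
\]
The matrices $sH$ and $s\wt H$ lie between $\vartheta:=s/(\|A\|^2+s)$ and $1$, and $\|\sqrt sAH\|\le1$. Therefore
\begin{equation}\label{ranges}
\vartheta\ge\tfrac12N^{-2a_0},\qquad\alpha,\wt\alpha,h\in[\vartheta,1],\qquad|\beta|\le1,\qquad\vartheta\le\kappa\le2/\vartheta .
\end{equation}
In \eqref{krylov} take $n=\lceil(\log N)^9\rceil$, and set $\wh T={\rm diag}(\sqrt h,\sqrt\kappa,\dots,\sqrt\kappa)\,T$. Let $\nu_n$ be the probability measure on upper triangular matrices with density proportional to $e^{-\|\wh T\|_2^2}\prod_j|\wh T_{jj}|^{2(j-1)}$.

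\begin{proposition}\label{prop:density}
Assume \eqref{assume}. Uniformly in $A$ and $e$, the density of the law of $\wh T$ with respect to $\nu_n$ is $1+o(1)$ on $\{\|\wh T\|_2^2\le N^{1/20}\}$. Moreover, w.o.p.\ $\wh T$ lies in this set and $U=(e,q_1,\dots,q_{n-1})$.
\end{proposition}

Define the rescaled resolvent and its action on $g$ by
\begin{equation}\label{rescaled}
R(z)=s^{-1/2}(Y-\kappa^{-1/2}z)^{-1}=\sum_i\frac{R_i}{\lambda_i-z},\qquad y(z)=R(z)g .
\end{equation}
Almost surely the poles are distinct and each $R_i$ has rank one. For $A=0$ we have $s=N$, $\kappa=1$ and $y=y_0$. Let $\mathcal E(y,M)$ be the event that, for some $S\in\mathcal S$, at least half of the points of $S$ are not $M$-good for $y$. Proposition \ref{prop:density} leads to the following bound.

\begin{proposition}\label{prop:transfer}
Assume \eqref{assume}. For every $D$ and all large $N$,
\[
\Pp(\mathcal E(y,2M))\le2\,\Pp(\mathcal E(y_0,M))+N^{-D}.
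\]
\end{proposition}

By Lemma \ref{lem:tree} and Proposition \ref{prop:ginibre}, $\Pp(\mathcal E(y_0,M))\le e^{-k}$. Hence w.o.p.\ $\mathcal E(y,2M)$ does not occur.

\medskip
{\bf Step 4: Removing the vector $g$.}

\begin{lemma}\label{lem:local}
Assume \eqref{assume}. Then w.o.p., for every $S\in\mathcal S$, there are $x\in S$ and $r\in[L,2L]$ such that $|\log\|R(z)\||\le b$ whenever $|z-x|=r$.
\end{lemma}

\begin{proof}
Condition on $Y$. Let $I_x$ index the poles in $B(x,L)$ that are at distance at least $1/(2M)$ from all other poles. Call $g$ \emph{faithful} at $x$ if
\[
\int_{B(x,4L)}\|R(z)\|\dd z\le20\int_{B(x,4L)}\|R(z)g\|\dd z,\qquad\sum_{i\in I_x}\|R_ig\|\le10\sum_{i\in I_x}\|R_i\| .
\]
The ratio $\|R(z)g\|/\|R(z)\|$ is at least the modulus of a standard complex Gaussian, so its reciprocal has mean at most $\sqrt\pi$. Apply Jensen's inequality with the probability measure proportional to $\|R(z)\|\dd z$, and then Markov's inequality. This shows that the first condition fails with probability at most $\sqrt\pi/20<1/10$. Since $R_i$ has rank one, $\E\|R_ig\|\le\|R_i\|$, and the second condition fails with probability at most $1/10$. Thus, for any $S$ determined by $Y$, with conditional probability at least $1/2$ the vector $g$ is faithful at half of the points of $S$ or more.

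If $g$ is faithful at $x$ and $x$ is $2M$-good for $y$, then $x$ is $40M^2$-good for $R$. Lemma \ref{lem:circle} then supplies the required circle. So if the conclusion fails for $Y$, the event $\mathcal E(y,2M)$ has conditional probability at least $1/2$. The failure probability is therefore at most $2\Pp(\mathcal E(y,2M))$.
\end{proof}

{\bf Step 5: Conclusion.}
Put $c_\pm=e^{\pm(b+8)}$. The set $\mathcal B_\delta$ lies in $\{|z|\le K+\sqrt\tau\}$. By \eqref{omega} and Weyl's inequality, $v^2$ is Lipschitz on bounded sets, uniformly in $N$. Fix an $N^{-2}$-net $\mathcal N\subset\mathcal B_\delta$ with $O(N^4)$ points. For $z_0\in\mathcal N$ and $\rho>0$ define
\begin{equation}\label{Theta}
\Theta(z_0,\rho)=\max_{S\in\mathcal S}\ \min_{x\in S}\ \inf_{r\in[L,2L]}\ \sup_{|z-x|=r}\big|\log\big(N\omega(z_0)\sigma(z_0+\rho z)\big)\big| .
\end{equation}
We claim that all conclusions of Theorem \ref{thm:main} hold on the event that
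\begin{equation}\label{criterion}
\text{for every }z_0\in\mathcal N\text{ there is }\rho\in\big[N^{-1},\ell_N/(10L_m)\big]\text{ with }\Theta(z_0,\rho)<b+7 .
\end{equation}

Let $\gamma$ be as in the theorem, and take $z_0\in\mathcal N$ within $N^{-2}$ of a point of $\gamma$. The connected set $(\gamma-z_0)/\rho$ crosses $(0,L_m)$. By Lemma \ref{lem:tree} and \eqref{criterion}, $\gamma$ contains a point $z\in B(z_0,\ell_N)$ with $|\log(N\omega(z_0)\sigma(z))|<b+7$. Since $\omega(z)/\omega(z_0)=1+o(1)$, this proves \eqref{main}. Statement (i) and the last claim of (ii) follow at once.

For the rest of (ii), cut $\mathcal D$ into strips parallel to each side, of a common width in $[\ell_N,2\ell_N]$. No connected subset of the compact set $\mathcal D\setminus\Lambda_\varepsilon$ joins the long sides of a strip. By planar duality, each strip contains a path in $\Lambda_\varepsilon$ that joins its short sides. Paths in perpendicular strips meet. So all these paths lie in one component, which touches the four sides and meets every cell of the grid. Any path in $\mathcal D$ of diameter greater than $6\ell_N$ traverses some strip from one long side to the other, and hence meets this component. This proves the claim.

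It remains to verify \eqref{criterion}. Put $Y=\sqrt{N/\tau}\,(X-z_0)$. Then \eqref{assume} holds with $s=Nv(z_0)^2/\tau$, and $\vartheta$ is bounded below by a constant. With $\rho=\sqrt{\tau/(N\kappa)}\asymp N^{-1/2}$ we have
\begin{equation}\label{dictionary}
\|R(z)\|^{-1}=N\omega(z_0)\,\sigma(z_0+\rho z).
\end{equation}
Lemma \ref{lem:local} gives $\Theta(z_0,\rho)\le b$ w.o.p. A union bound over $\mathcal N$ completes the proof. \qed

\section{Proof of Proposition \ref{prop:formula}}\label{sec:formula}

{\bf Step 1: The Kac--Rice formula.}
Condition on the phases, and put $p_j=Y^{-1}u_j$ and $P=(p_1,\dots,p_n)$. For a fixed vector $u\neq0$, the map $p\mapsto Yp-u$ has exactly one zero, and its real Jacobian is $|\det Y|^2$. The Kac--Rice formula therefore gives, for $f\ge0$,
\[
\E f(Y^{-1}u,Y)=\int\varphi_{Yp}(u)\,\E\big[f(p,Y)|\det Y|^2\,\big|\,Yp=u\big]\dd p,
\]
where $\varphi_{Yp}$ is the density of $Yp$. The same holds for the Gaussian law conditioned on $Yp_i=u_i$ for $i<j$, when $u$ is outside the span of these $u_i$. Since $u_j$ is determined by $p_1,\dots,p_{j-1}$, we may apply the formula $n$ times in succession. Thus $P$ has the density
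\begin{equation}\label{KR}
\varphi_{YP}(U)\,\E\big[|\det Y|^{2n}\,\big|\,YP=U\big].
\end{equation}

{\bf Step 2: The two factors.}
Write $P=QV$ with $V$ upper triangular, so that $T=V^{-1}$. The condition $YP=U$ reads $GQ=UT-AQ$. Hence
\[
\varphi_{YP}(U)=\pi^{-Nn}\prod_j|V_{jj}|^{-2N}\,e^{-\|AQ-UT\|_2^2}.
\]
Under this condition $Y$ maps the range of $Q$ to the range of $U$, so
\[
|\det Y|^2=|\det T|^2\det(U^*U)\,|\det(U_\perp^*YQ_\perp)|^2 .
\]
For fixed $Q$, the matrix $U_\perp^*GQ_\perp$ is standard Ginibre and independent of $GQ$. The conditional expectation in \eqref{KR} is therefore $F(Q)\prod_j|T_{jj}|^{2n}$.

\medskip
{\bf Step 3: Jacobians.}
Use polar coordinates for the component of $p_j$ orthogonal to $p_1,\dots,p_{j-1}$, which has $N-j+1$ complex dimensions. Together with the uniform phases, $\dd P$ becomes a constant times $\prod_j|V_{jj}|^{2(N-j)}\dd Q\,\dd V$. Inversion of triangular matrices gives $\dd V=\prod_j|T_{jj}|^{-2(n+1)}\dd T$. The total exponent of $|T_{jj}|$ is $2N+2n-2(N-j)-2(n+1)=2(j-1)$, which proves \eqref{formula}. \qed

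\section{Proof of Theorem \ref{thm:iid}}\label{sec:iid}

By scaling we take $\tau=1$. Fix $z_0\in\mathcal N$, write $\omega_0=\omega(z_0)$, and let $\Theta_*$ be the infimum of $\Theta(z_0,\rho)$ over the interval in \eqref{criterion}, now with $\ell_N=N^{-1/2+\xi}$. By Step 5 of Section \ref{sec:main}, it suffices to show that $\Theta_*<b+7$ w.o.p. We write $f\prec f'$ if $|f|\le N^{\epsilon}f'$ w.o.p.\ for every $\epsilon>0$.

\medskip
{\bf Step 1: The local law.}
For $z\in\mathcal B_{\delta/2}$ and $\eta>0$ let
\[
\mathcal G(\eta)=\begin{pmatrix}-\ii\eta&X-z\\(X-z)^*&-\ii\eta\end{pmatrix}^{-1},\qquad
\mathcal M(\eta)=\begin{pmatrix}-\ii u&X_0-z\\(X_0-z)^*&-\ii u\end{pmatrix}^{-1},
\]
where $u>\eta$ solves $\langle((X_0-z)^*(X_0-z)+u^2)^{-1}\rangle=1-\eta/u$. This equation gives $v(z)\le u\le v(z)+C\eta$. Hence $\|\mathcal M\|\le2/\delta$ and $\langle\Im\mathcal M\rangle=u-\eta=\omega(z)+O(\eta)$. We use the bulk local law \cite[Theorem 2.6]{CEHS}: for $N^{-1+\epsilon}\le\eta\le1$,
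\begin{equation}\label{locallaw}
\max_{i,j}|\mathcal G_{ij}-\mathcal M_{ij}|\prec(N\eta)^{-1/2},\qquad\langle\mathcal G-\mathcal M\rangle\prec(N\eta)^{-1}.
\end{equation}
It depends on the law of $\chi$ only through bounds on its moments. So does the standard bound $\|X\|\prec1$.

Put $\eta_0=e^{-b-10}/(N\omega_0)$. We need two consequences of \eqref{locallaw}:
\begin{equation}\label{apriori}
\max_{i,j}|\mathcal G_{ij}(\eta_0)|\prec1,\qquad\big(\eta_0\|\mathcal G(\eta_0)\|\big)^{-1}\prec1 .
\end{equation}
The first holds because $\eta\max_{i,j}|\mathcal G_{ij}(\eta)|$ is nondecreasing in $\eta$, by the Ward identity $\mathcal G\mathcal G^*=\Im\mathcal G/\eta$. The second says that $\sigma(z)\prec1/N$. If $\sigma(z)\ge N^{-1+2\epsilon}$, then $\langle\Im\mathcal G(N^{-1+\epsilon})\rangle\le2N^{-\epsilon}\langle\Im\mathcal G(N^{-1+2\epsilon})\rangle$, which w.o.p.\ is excluded by \eqref{locallaw}.

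\medskip
{\bf Step 2: A matching ensemble with a Gaussian component.}
Let $a=\min(\xi,a_0/2)$ and $t=N^{-a}$. Put
\[
\chi'=(1-t)^{-1}\zeta\chi+\sqrt t\,\chi_{\rm G},
\]
where $\zeta$ is Bernoulli with mean $(1-t)^3$, $\chi_{\rm G}$ is standard complex Gaussian, and the three variables are independent. The mixed moments of $\chi'$ and $\chi$ agree up to order three, and differ by $O(t)$ at order four.

The matrix \eqref{model} built from $\chi'$ has the form $X'=X_1+\sqrt{t/N}\,G$, where $X_1$ is of the form \eqref{model} with $\tau=1-t$. Condition on $X_1$, and let $v_1$ and $\omega_1=v_1/t$ be given by \eqref{omega} at $z_0$, with $(X_1,t)$ in place of $(X_0,\tau)$. Apply \eqref{locallaw} to $(X_1-z_0)/\sqrt{1-t}$. It shows that w.o.p.
\[
\eta\big\langle\big((X_1-z_0)^*(X_1-z_0)+\eta^2\big)^{-1}\big\rangle=\omega_0+o(1)\qquad\text{for }\eta\in\{t\omega_0/2,\ 2t\omega_0\}.
\]
It follows that $\omega_0/2\le\omega_1\le2\omega_0$.

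So w.o.p.\ $A=\sqrt{N/t}\,(X_1-z_0)$ and $s=Nt\omega_1^2$ satisfy \eqref{assume}, and $\vartheta^{-1}\prec t^{-2}$. By \eqref{ranges}, $\rho=\sqrt{t/(N\kappa)}$ lies in $[N^{-1},N^{-1/2+2a/3}]$, which is inside the interval in \eqref{criterion}. Lemma \ref{lem:local} and \eqref{dictionary} now give
\begin{equation}\label{divisible}
\Theta_*(X')\le b+\log2\qquad\text{w.o.p.}
\end{equation}

{\bf Step 3: Smoothing.}
Let $q=\lceil(\log N)^2\rceil$. We change the definition of $\Theta_*$ in four ways.
\begin{enumerate}
\item Replace $\sigma$ by $\sigma_0=(\sigma^2+\eta_0^2)^{1/2}$. Then $\log\sigma_0$ is $O(N)$-Lipschitz in $z$.
\item Restrict $\rho$, $r$ and the angle on the circle to grids of mesh $N^{-3}$. Only polynomially many spectral parameters then occur, all in $\mathcal B_{\delta/2}$.
\item Replace $\log\sigma_0$ by $\Psi=-\frac1{2q}\log\Tr(\mathcal G\mathcal G^*)^q$, where $\mathcal G=\mathcal G(\eta_0)$.
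\item Write $|f|=\max(f,-f)$. Replace each $\max_if_i$ by $q^{-1}\log\sum_ie^{qf_i}$, and each $\min_if_i$ by $-q^{-1}\log\sum_ie^{-qf_i}$.
\end{enumerate}
Call the result $\wt\Theta$. Each of the last three changes costs $o(1)$, because all index sets have size $e^{O(k)}$ and $k=o(q)$. By the choice of $\eta_0$,
\begin{equation}\label{sandwich}
\Theta_*\le b+1\ \Longrightarrow\ \wt\Theta\le b+3,\qquad\qquad\wt\Theta\le b+5\ \Longrightarrow\ \Theta_*<b+7 .
\end{equation}

Regard $\wt\Theta$ as a function of one entry $w=W_{ij}$, and let $\partial$ denote a derivative in $\Re w$ or $\Im w$. Then $\partial\mathcal G=-N^{-1/2}\mathcal G\Delta\mathcal G$, where $\Delta$ has two nonzero entries, both of modulus one. Let $\Omega$ be the event that the entries of $W$, and the quantities in \eqref{apriori} at all the spectral parameters used, are at most $N^\epsilon$ in modulus. It holds w.o.p. On $\Omega$, a resolvent expansion shows that the bounds in \eqref{apriori} persist, up to a factor two, when $W_{ij}$ is replaced by any $w$ with $|w|\le N^\epsilon$.

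For $1\le l\le5$, the derivative $\partial^l\mathcal G$ has bounded rank. By the Ward identity, its norm is at most $N^{-l/2+C\epsilon}\eta_0^{-1}\le N^{-l/2+C'\epsilon}\|\mathcal G\|$. Since $\Tr(\mathcal G\mathcal G^*)^q\ge\|\mathcal G\|^{2q}$, the Leibniz rule gives $|\partial^l\Psi|\le N^{-l/2+C\epsilon}$. Each layer of smoothed maxima or minima costs only a power of $q$. Hence, on $\Omega$,
\begin{equation}\label{derivatives}
\sup_{|w|\le N^\epsilon}|\partial^l\wt\Theta|\le N^{-l/2+C\epsilon},\qquad1\le l\le5 .
\end{equation}

{\bf Step 4: Iterated comparison.}
For $\theta\in[0,1]$, let $X^\theta$ be the matrix \eqref{model} whose entry law is the mixture of the laws of $\chi'$ and $\chi$ with weights $1-\theta$ and $\theta$. Steps 1 and 3 apply uniformly in $\theta$. Put $p(x)=\sup_\theta\Pp(\wt\Theta(X^\theta)>x)$.

Fix $x\ge b+3$ and $d>0$. Let $\psi:\mathbb R\to[0,1]$ be smooth, equal to $0$ below $x+d$ and to $1$ above $x+2d$. Let $f_{ij}(w)$ be the value of $\psi(\wt\Theta(X^\theta))$ after $W_{ij}$ is replaced by $w$. Then
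\[
\frac{\dd}{\dd\theta}\E\,\psi(\wt\Theta(X^\theta))=\sum_{i,j}\E\big[f_{ij}(\chi)-f_{ij}(\chi')\big],
\]
with $\chi,\chi'$ independent of $X^\theta$.

On $\Omega\cap\{\wt\Theta(X^\theta)\le x\}$, the bound \eqref{derivatives} shows that $f_{ij}(w)=0$ for $|w|\le N^\epsilon$. On the rest of $\Omega$, expand $f_{ij}$ at $w=0$ to fourth order and average over $\chi,\chi'$. The terms of order at most three cancel. The fourth-order terms and the remainder are $O(N^{-2+C\epsilon}(t+N^{-1/2}))$. The complement of $\Omega$ and the values $|w|>N^\epsilon$ contribute less than any power of $N$.

Take $\epsilon$ small and integrate in $\theta$, using \eqref{divisible} and \eqref{sandwich} at $\theta=0$. For every $D$ and large $N$ we get
\[
p(x+2d)\le N^{-a/2}p(x)+N^{-D}.
\]
Apply this $J=\lceil2D/a\rceil$ times with $d=1/J$, starting from $x=b+3$. It gives $p(b+5)\le3N^{-D}$. By \eqref{sandwich}, $\Theta_*(X)<b+7$ w.o.p. \qed

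\section{Proof of Theorem \ref{thm:plane}}\label{sec:plane}

Put $G=\sqrt NX$ and $R(z)=N^{-1/2}(G-z)^{-1}$. Then $\sqrt N\Lambda_{c_-/N}=\{\|R\|>1/c_-\}$, and w.o.p.\ this set lies in $B(0,3\sqrt N)$.

Translate the family $\mathcal S$ by any point of $(\mathbb Z+\ii\mathbb Z)\cap B(0,4\sqrt N)$. Repeat the proof of Lemma \ref{lem:local} with conditions (a) and (b) only, using the last statements of Proposition \ref{prop:ginibre} and Lemma \ref{lem:circle}. It shows that w.o.p.\ every translated leaf set contains the centre of a circle, of radius in $[L,2L]$, on which $\|R\|\le e^b<1/c_-$. By Lemma \ref{lem:tree}, every connected subset of $B(0,3\sqrt N)$ of diameter at least $(\log N)^4$ meets such a circle. This proves the bound on diameters.

By \eqref{dpp} below, the number $Z$ of eigenvalues of $G$ in a fixed disc of radius $r$ satisfies $\E2^Z\le e^{r^2}$. Take $r=2(\log N)^4$ and a union bound over lattice centres. This bounds the number of eigenvalues in a component. Finally, the spectrum of $X+\theta E$ stays in $\Lambda_{c_-/N}$ for $0\le\theta\le1$, so the number of its points in each component does not depend on $\theta$. \qed

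\section{Proofs of Propositions \ref{prop:ginibre}, \ref{prop:density} and \ref{prop:transfer}}\label{sec:props}

\subsection{Proof of Proposition \ref{prop:ginibre}}
We use two classical facts \cite{HKPV}. First, $G$ is unitarily similar to an upper triangular matrix $Z$ whose entries above the diagonal are independent standard Gaussians, independent of the eigenvalues $\lambda_i=Z_{ii}$. Second, the eigenvalues form a determinantal process with a Hermitian kernel and intensity $\varrho(\lambda)=\pi^{-1}e^{-|\lambda|^2}\sum_{j<N}|\lambda|^{2j}/j!$. Thus $\varrho\le1/\pi$ everywhere, and $\varrho\ge(1-e^{-cN})/\pi$ on $B(0,\sqrt N/2)$. By Hadamard's inequality the correlation functions are bounded by products of intensities, and
\begin{equation}\label{dpp}
\E\prod_i(1+f(\lambda_i))\le e^{\int f\varrho}\quad(f\ge0),\qquad
\E\prod_i(1-f(\lambda_i))\le e^{-\int f\varrho}\quad(0\le f\le1).
\end{equation}
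The second bound is the inequality $\det(1-B)\le e^{-\Tr B}$ for $0\le B\le1$.

\medskip
{\bf Step 1: A product formula.}
By unitary invariance of $g$ we may replace $G$ by $Z$. The vector $w=(Z-z)^{-1}g$ satisfies
\[
(\lambda_i-z)w_i=g_i-\sum_{j>i}Z_{ij}w_j=:\Big(1+\sum_{j>i}|w_j|^2\Big)^{1/2}\gamma_i(z).
\]
Condition on the eigenvalues and reveal the rows of $(g,Z)$ from the bottom to the top. Given the rows below $i$, each $\gamma_i(z)$ is a standard complex Gaussian. Nothing is needed about the dependence between different $z$. Telescoping gives
\begin{equation}\label{product}
1+N\|y_0(z)\|^2=\prod_{i=1}^N\Big(1+\frac{|\gamma_i(z)|^2}{|\lambda_i-z|^2}\Big).
\end{equation}
As $z\to\lambda_j$, the unit vectors defining the linear forms $\gamma_i(z)$ converge up to phases. So the coefficient $y_{0,j}$ of the pole $\lambda_j$ satisfies
\begin{equation}\label{residue}
N\|y_{0,j}\|^2=|\gamma_j(\lambda_j)|^2\prod_{i\ne j}\Big(1+\frac{|\gamma_i(\lambda_j)|^2}{|\lambda_i-\lambda_j|^2}\Big),
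\end{equation}
where the $\gamma_i(\lambda_j)$ have the same conditional Gaussian property.

In the next two steps $\{x_1,\dots,x_l\}$ is any subset of $S$. It is again sparse, and the discs $B(x_a,4L)$ are disjoint.

\medskip
{\bf Step 2: Upper bounds.}
Let $z_a\in B(x_a,4L)$. We claim that, with an absolute constant $C$,
\begin{equation}\label{upper}
\E\prod_{a=1}^l\|y_0(z_a)\|\le C^l .
\end{equation}
Put $\phi_a(\lambda)=|\lambda-z_a|^{-2}$ and $\phi=\sum_a\phi_a$. By \eqref{sparse}, $|z_a-z_{a'}|\ge|x_a-x_{a'}|/17$. If $z_a$ is the point nearest to $\lambda$, it follows that $\phi-\phi_a\le(34/L)^2\le1/2$.

For standard Gaussians $\gamma_a$ with any joint law, and $c_a\ge0$ with $\sum c_a<1$, Jensen's inequality gives $\E\exp(\sum c_a|\gamma_a|^2)\le(1-\sum c_a)^{-1}$. Therefore
\[
\E\prod_a(1+\phi_a|\gamma_a|^2)^{1/2}\le1+f(\lambda):=
\begin{cases}
1+\phi/2+\phi^2,&\text{if all }|\lambda-z_a|>2,\\
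\sqrt2\,(1+\phi_a)^{1/2},&\text{if }|\lambda-z_a|\le2,
\end{cases}
\]
where the second case uses the Cauchy--Schwarz inequality.

The second region contributes $O(l)$ to $\int f\varrho$. In the first region $\int\phi_a\varrho\le\log N+1$, because $\varrho\le1/\pi$ and $\int\varrho=N$. In that region we also have $\int\phi_a^2\le C$ and $\int\phi_a\phi_{a'}\le C/|z_a-z_{a'}|$, so $\int\phi^2\le Cl$ by \eqref{sparse}. Hence $\int f\varrho\le\frac l2\log N+Cl$. Integrating \eqref{product} row by row and applying \eqref{dpp} proves \eqref{upper}.

Integrate \eqref{upper} over the discs and use Markov's inequality. The probability that (b) fails at all $x_a$ is then at most $(CL^2/M)^l$. By the bound on correlation functions, the probability that (a) fails at all $x_a$ is at most $(16L^2/M)^l$.

\medskip
{\bf Step 3: Lower bounds.}
Now let $|x_a|\le\sqrt N/4$. If (c) fails at $x_a$, one of three things happens:
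\begin{itemize}
\item[(c1)] $B(x_a,L)$ contains no eigenvalue;
\item[(c2)] it contains an eigenvalue within $1/M$ of another one;
\item[(c3)] it contains an eigenvalue, and the one $\lambda_{j_a}$ nearest to $x_a$ has $\|y_{0,j_a}\|<1/M$.
\end{itemize}
By \eqref{dpp}, (c1) holds for all $a$ with probability at most $e^{-lL^2/2}$. The correlation function of order $2l$ is at most $\pi^{-2l}$, so (c2) holds for all $a$ with probability at most $(L/M)^{2l}$.

For (c3), put $\phi_a(\lambda)=(|\lambda-x_a|+L)^{-2}\le|\lambda-\lambda_{j_a}|^{-2}$ and again $\phi=\sum_a\phi_a$. As in Step 2, $\phi\le5L^{-2}$ and $\int\phi^2\le Cl$. The lower bound on $\varrho$ gives $\int\phi_a\varrho\ge\log N-C_L$. The variable $\Sigma=\sum_a\phi_a|\gamma_a|^2$ has mean $\phi$ and second moment at most $2\phi^2$. Hence
\[
\E\prod_a(1+\phi_a|\gamma_a|^2)^{-1/4}\le\E(1+\Sigma)^{-1/4}\le1-f(\lambda),\qquad f:=\phi/4-\phi^2/3\in[0,1/2].
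\]
Use this in \eqref{residue} for every row other than $j_1,\dots,j_l$. In row $j_a$ keep only the factor $|\gamma_{j_a}(\lambda_{j_a})|^{-1/2}$, whose conditional mean is at most $2\le4(1-f(\lambda_{j_a}))$. With \eqref{dpp} we obtain
\[
\E\Big[\prod_a\|y_{0,j_a}\|^{-1/2};\ \text{each }B(x_a,L)\text{ contains an eigenvalue}\Big]\le4^lN^{l/4}e^{-\int f\varrho}\le C_L^l .
\]
So (c3) holds for all $a$ with probability at most $(C_LM^{-1/2})^l$.

\medskip
{\bf Step 4.}
Given $p_0\in(0,1)$, take $L$ and then $M$ so large that each of the five bounds above is at most $p_0^l$. If half of the points of $S$ are not good, then one of the five failures occurs on a subset of size at least $|S|/10$. This has probability at most $5\cdot2^{|S|}p_0^{|S|/10}$, which is at most $p^{|S|}$ for small $p_0$. Only Step 3 used the location of $S$. \qed

\subsection{Proof of Proposition \ref{prop:density}}
We write $E_N$ for any factor bounded by $\exp((\log N)^C)$. Call a frame $Q$ \emph{typical} if, for all $i,j$ and all $B\in\{\I_N,\,sH,\,s\wt H,\,\sqrt sAH\}$,
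\begin{equation}\label{typical}
|q_i^*Bq_j-\delta_{ij}\Tr BH|\le N^{-1/3},\qquad|e^*Bq_j|\le N^{-1/3}.
\end{equation}
For a typical frame, $U=(e,q_1,\dots,q_{n-1})$.

\medskip
{\bf Step 1: The determinant moment.}
We show that, for some $F_0>0$ independent of $Q$,
\begin{equation}\label{Fbound}
F(Q)=(1+o(1))F_0\quad\text{for typical }Q,\qquad F(Q)\le E_NF_0\quad\text{for all }Q .
\end{equation}
The duality formula for the deformed Ginibre ensemble \cite{Gr,LZ} states that, for every square matrix $B$,
\[
\E|\det(B+G')|^{2n}=\E\prod_{i=1}^n\det(B^*B+w_i).
\]
Here $w_1,\dots,w_n$ are the squared singular values of a standard Ginibre matrix of size $n$. Their density is proportional to $\prod_{i<j}(w_i-w_j)^2\prod_ie^{-w_i}$.

Take $B=U_\perp^*AQ_\perp$. Jacobi's identity for complementary minors, applied to $\left(\begin{smallmatrix}\sqrt w&A^*\\-A&\sqrt w\end{smallmatrix}\right)$, gives
\begin{equation}\label{jacobi}
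\begin{gathered}
\det(U^*U)\det(B^*B+w)=\det(A^*A+w)\,r_Q(w),\\
r_Q(w)=\det\begin{pmatrix}\sqrt w\,Q^*H_wQ&-Q^*H_wA^*U\\U^*AH_wQ&\sqrt w\,U^*\wt H_wU\end{pmatrix},
\end{gathered}
\end{equation}
where $H_w,\wt H_w$ are $H,\wt H$ with $s$ replaced by $w$. The inverse of the $2N\times2N$ matrix has norm at most $w^{-1/2}$, so $r_Q(w)\le w^{-n}$. The left side of \eqref{jacobi} increases in $w$. It is therefore at most $\det(A^*A+\max(w,1))$ for all $w>0$.

Suppose that $Q$ is typical and $|w-s|\le N^{3/4}$. Then $\sqrt s$ times the matrix in \eqref{jacobi} differs by $O(N^{-1/5})$ in norm from
\[
\mathcal K=\begin{pmatrix}\alpha\I_n&-\bar\beta J^*\\\beta J&{\rm diag}(h,\wt\alpha,\dots,\wt\alpha)\end{pmatrix},
\]
where $J$ is the lower shift. The Hermitian part of $\mathcal K$ is at least $\vartheta$, so $\|\mathcal K^{-1}\|\le1/\vartheta$. Hence $r_Q(w)=(1+O(N^{-1/6}))r_0$, where $r_0=s^{-n}|\det\mathcal K|\ge1/E_N$.

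It remains to localize the $w_i$. The function $\psi(w)=\log\det(A^*A+w)-w$ is concave and has its maximum at $s$. For $|w-s|\le N^{3/4}$ we have $-\psi''(w)\ge(\Tr H_w)^2/N\ge1/(2N)$. By concavity,
\[
\psi(w)\le\psi(s)-\tfrac14N^{-1/4}|w-s|\qquad\text{for }|w-s|\ge N^{3/4}.
\]
So the region where some $|w_i-s|>N^{3/4}$ contributes at most $E_Ne^{n\psi(s)-\sqrt N/8}$ to $F(Q)$, for every $Q$. Define $F_0$ as the integral over the complementary region with $r_Q$ replaced by $r_0$. Since $\psi\ge\psi(s)-1$ on $[s,s+1]$, we have $F_0\ge e^{n\psi(s)}/E_N$. This proves \eqref{Fbound}.

\medskip
{\bf Step 2: One spherical integral.}
Fix $T$, and put $Q_j=(q_1,\dots,q_{j-1})$. Because $T$ is triangular, the $j$-th column $t_j$ of $UT$ depends on $Q$ only through $Q_j$. Consider
\[
\mathcal J_j=\int e^{-\|Aq-t_j\|^2}\dd q
\]
over unit vectors $q$ orthogonal to $Q_j$. The inverse of the compression of $A^*A+s$ to this subspace is
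\[
H_j=H-HQ_j(Q_j^*HQ_j)^{-1}Q_j^*H,
\]
and its determinant on the subspace is $\det H/\det(Q_j^*HQ_j)$. Let $\zeta$ be a complex Gaussian vector with covariance $H_j$ and mean $\mu=H_jA^*t_j$, and let $f_j$ be the density of $\|\zeta\|^2$. Insert the factor $e^{s-s\|q\|^2}=1$ and complete the square. This gives
\begin{equation}\label{sphere}
\mathcal J_j=C_j\,\frac{f_j(1)\,e^{-t_j^*K_jt_j}}{\det(sQ_j^*HQ_j)},\qquad
K_j=\I_N-AH_jA^*=s\wt H+AHQ_j(Q_j^*HQ_j)^{-1}Q_j^*HA^*,
\end{equation}
with $C_j$ independent of $Q$ and $T$. Note that $K_j\ge\vartheta$ and $\|\mu\|^2\le\|t_j\|^2/s$.

The nonzero eigenvalues $d_l$ of $H_j$ lie in $[\vartheta/s,1/s]$. Since $H-H_j$ has rank at most $n$,
\[
\sum_ld_l=1+O(n/s),\qquad\sum_ld_l^2=\Tr H^2+O(n/s^2),\qquad\sum_ld_l^3\le s^{-2}.
\]
Also $1/N\le\Tr H^2\le1/s$. The characteristic function of $\|\zeta\|^2$ is
\[
\prod_l(1-\ii\theta d_l)^{-1}\exp\Big(\sum_l\frac{\ii\theta|\mu_l|^2}{1-\ii\theta d_l}\Big).
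\]
Its modulus is at most $(1+\theta^2\vartheta^2/s^2)^{-(N-n)/2}$, whose integral over $|\theta|>N^{3/5}$ is at most $e^{-N^{1/10}}$. If $|\theta|\le N^{3/5}$ and $\|t_j\|^2\le2N^{1/10}$, it equals $(1+O(N^{-1/10}))\exp(\ii\theta-\frac12\theta^2\Tr H^2)$. Fourier inversion gives
\begin{equation}\label{localclt}
f_j(1)\le N\quad\text{always},\qquad f_j(1)=\frac{1+O(N^{-1/10})}{\sqrt{2\pi\Tr H^2}}\quad\text{if }\|t_j\|^2\le2N^{1/10}.
\end{equation}

Let $\mathcal T=\{\|T\|_2^2\le N^{1/10}\}$. By \eqref{krylov}, the last condition in \eqref{localclt} holds whenever $T\in\mathcal T$. For typical $Q$ we have $t_j=T_{1j}e+\sum_{i=2}^jT_{ij}q_{i-1}$. Substituting \eqref{typical} into \eqref{sphere} then yields
\[
t_j^*K_jt_j=h|T_{1j}|^2+\kappa\sum_{i\ge2}|T_{ij}|^2+O\Big(N^{-1/4}\sum_i|T_{ij}|^2\Big),\qquad
\det(sQ_j^*HQ_j)=(1+O(N^{-1/4}))\alpha^{j-1}.
\]
Combine these estimates with \eqref{Fbound}. For some $Z_0>0$ independent of $Q$ and $T$,
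\begin{align}
F(Q)\prod_j\mathcal J_j&=(1+o(1))Z_0\,e^{-\|\wh T\|_2^2}&&\text{if $Q$ is typical and }T\in\mathcal T,\label{typicalvalue}\\
F(Q)\prod_j\mathcal J_j&\le E_NZ_0\,e^{-\vartheta\|T\|_2^2/2}&&\text{for all }Q,T.\label{crude}
\end{align}

{\bf Step 3: Frames are typical.}
Let $\Pp_T$ be the law on frames under which $q_j$, given $Q_j$, has density $e^{-\|Aq-t_j\|^2}/\mathcal J_j$. This conditional law is that of $\zeta$ given $\|\zeta\|=1$. We claim that
\begin{equation}\label{atypical}
\Pp_T(Q\text{ is not typical})\le e^{-N^{1/5}}\qquad(T\in\mathcal T).
\end{equation}
Fix $Q_j$, and let $\mathcal A$ be the set of $q_j$ that violate one of the inequalities \eqref{typical} whose largest index is $j$. The covariance of $\zeta$ has norm at most $1/s$ and trace at most one, and $\|\mu\|\le N^{-2/5}$. By the Gaussian tail bound and the Hanson--Wright inequality, each linear or quadratic form of $\zeta$ in \eqref{typical} deviates from its mean by $N^{-1/3}/10$ with probability at most $Ce^{-csN^{-2/3}}$. Hence $\Pp(\zeta/\|\zeta\|\in\mathcal A)\le e^{-N^{1/4}}$.

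Along a radial segment $1\le\|\zeta\|\le1+N^{-2}$, the Gaussian density and the polar Jacobian vary by bounded factors. Therefore
\[
N^{-2}f_j(1)\,\Pp_T(q_j\in\mathcal A\mid Q_j)\le C\,\Pp(\zeta/\|\zeta\|\in\mathcal A).
\]
Since $f_j(1)\ge1$ by \eqref{localclt}, summing over $j$ proves \eqref{atypical}.

\medskip
{\bf Step 4.}
By Proposition \ref{prop:formula}, the density of $T$ is proportional to
\[
\prod_j|T_{jj}|^{2(j-1)}\ \E_T\Big[F(Q)\prod_j\mathcal J_j\Big].
\]
On $\mathcal T$ we have $\|\wh T\|_2^2\le N^{1/9}$ by \eqref{ranges}. So \eqref{typicalvalue}--\eqref{atypical} show that the expectation equals $(1+o(1))Z_0e^{-\|\wh T\|_2^2}$ there, and that atypical frames contribute a fraction at most $e^{-N^{1/6}}$ of it. By \eqref{crude} and scaling, the mass outside $\mathcal T$ is at most $E_Ne^{-\vartheta N^{1/10}/4}$ times $Z_0\int e^{-\|\wh T\|_2^2}\prod_j|T_{jj}|^{2(j-1)}\dd T$.

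Finally, $\{\|\wh T\|_2^2\le N^{1/20}\}\subset\mathcal T$. Under $\nu_n$ this set has overwhelming probability, because $\|\wh T\|_2^2$ has the Gamma law with shape $n^2$. Normalizing the density proves all the assertions. \qed

\subsection{Proof of Proposition \ref{prop:transfer}}
Take $e=g/\|g\|$ in \eqref{krylov}. Proposition \ref{prop:density} applies conditionally on $g$. Put $\mathcal W=B(0,(\log N)^4)$ and $\Gamma=\exp((\log N)^2)$.

\medskip
{\bf Step 1: $\wh T$ determines $\|y\|$ on $\mathcal W$.}
For $z\ne0$ define $w=w(z)\in\C^n$ by
\[
w_n=1,\qquad w_i=z^{-1}\sum_{j>i}\wh T_{i+1,j}w_j\quad(i=n-1,\dots,1),
\]
and put $f(z)=\sum_j\wh T_{1j}w_j$. When $U=(e,q_1,\dots,q_{n-1})$, equation \eqref{krylov} gives
\begin{equation}\label{approx}
(Y-\kappa^{-1/2}z)Qw=h^{-1/2}f(z)\,e-\kappa^{-1/2}z\,q_n .
\end{equation}

Under $\nu_n$ the entries of $\wh T$ are independent, $\wh T_{jj}$ has a uniform phase, and $|\wh T_{jj}|^2$ has the Gamma law with shape $j$. The average of $|re^{\ii\theta}+c|^{-1/2}$ over $\theta$ is at most $Cr^{-1/2}$, uniformly in $c\in\C$. Integrating out one diagonal entry at a time, we find
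\[
\E_{\nu_n}|w_1|^{-1/2}\le\prod_{j=2}^nC|z|^{1/2}j^{-1/4}\le\big(C'|z|^2/n\big)^{(n-1)/4}.
\]
On $\mathcal W$ we have $|z|^2/n\le1/\log N$. So, for fixed $z\in\mathcal W$, we have $\|w\|\ge e^n$ except with $\nu_n$-probability $e^{-n}$.

We also have $\Pp(\sigma_{\min}(Y-z')\le x)\le N^2x^2$ for every fixed $z'$. Indeed, on this event some column is within $\sqrt Nx$ of the span of the others. Thus $\|(Y-\kappa^{-1/2}z)^{-1}\|\le e^{n/2}$ except with probability $N^2e^{-n}$.

When both bounds hold, apply the resolvent to \eqref{approx}. The last term becomes negligible compared with $Qw$. Moreover $h\|g\|^2/s=g^*\wt Hg=1+O(N^{-1/4})$ w.o.p., since $\Tr\wt H=1$. By Proposition \ref{prop:density}, Fubini's theorem and Markov's inequality, w.o.p.
\begin{equation}\label{determined}
\|y(z)\|=(1+o(1))\frac{\|w(z)\|}{|f(z)|}\quad\text{uniformly for }z\in\mathcal W\text{ outside a set of area }e^{-n/2}.
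\end{equation}

{\bf Step 2: Crude bounds on the poles.}
We use the following consequence of \cite[Theorem 3.6]{BGKS}. If $\|A\|\le N$ and $x\ge1$, then, except with probability $N^C/x+Ce^{-cN}$, all spectral projections of $A+G$ have norm at most $x$ and all eigenvalues are at least $x^{-2}$ apart. Take $x=\Gamma^{1/4}$. Spectral projections have norm at least one, and $\|R_ig\|/\|R_i\|$ is the modulus of a standard Gaussian. Hence the poles $\lambda_i$ and coefficients $y_i=R_ig$ of $y$ satisfy, w.o.p.,
\begin{equation}\label{crudepoles}
|\lambda_i-\lambda_j|\ge\Gamma^{-1}\quad(i\ne j),\qquad\Gamma^{-1}\le\|y_i\|\le\Gamma .
\end{equation}
It follows that
\begin{equation}\label{nearpole}
\|y(z)\|\le\frac{N\Gamma}{\min_i|z-\lambda_i|}\quad\text{for all }z,\qquad
\|y(z)\|=(1+o(1))\frac{\|y_i\|}{|z-\lambda_i|}\quad\text{if }|z-\lambda_i|\le2\Gamma^{-4}.
\end{equation}

{\bf Step 3: Coupling.}
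Sample the deformed model, and with it $\wh T$. Then sample the model with $A=0$ from its conditional law given the same $\wh T$, and call the resulting function $y_0$. Apply Proposition \ref{prop:density} to both models. On the event $\|\wh T\|_2^2\le N^{1/20}$, which holds w.o.p., the law of the second model in this coupling is at most twice its true law.

In particular, w.o.p.\ \eqref{determined}--\eqref{nearpole} hold for both $y$ and $y_0$. Since $\varrho\le1/\pi$, we may also assume that no pole of $y_0$ is within $\Gamma^{-1}$ of a circle of radius $L$ or $4L$ centred at a point of $L(\mathbb Z+\ii\mathbb Z)\cap\mathcal W$. We work on this event. By \eqref{determined}, $\|y\|=(1+o(1))\|y_0\|$ in $\mathcal W$ outside an exceptional set of area $2e^{-n/2}$. This area is smaller than any fixed power of $\Gamma^{-1}$.

Let $\lambda\in\frac12\mathcal W$ be a pole of one of the two functions. Choose a non-exceptional point $z\ne\lambda$ within $\Gamma^{-8}$ of it. By \eqref{nearpole} both functions have norm at least $\Gamma^7/2$ there, so the other function has a pole within $\Gamma^{-5}$ of $\lambda$. By \eqref{crudepoles} this correspondence is one-to-one. Next choose a non-exceptional point at distance between $\Gamma^{-4}/2$ and $\Gamma^{-4}$ from $\lambda$. Then \eqref{nearpole} shows that the norms of the two corresponding coefficients have ratio $1+o(1)$. Finally, the integral of $\|y\|$ over the exceptional set is $O(N\Gamma e^{-n/4})=o(1)$.

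Every leaf that is $M$-good for $y_0$ is therefore $2M$-good for $y$. Thus w.o.p.\ $\mathcal E(y,2M)$ implies $\mathcal E(y_0,M)$ in the coupling, and the proposition follows. \qed

\end{document}
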